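\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}

\title{A Short Proof that Lipschitz Functions\\ on Expanders are Typically Flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Peled, Samotij and Yehudayoff proved that a random $M$-Lipschitz function on a
good expander is concentrated on $M+1$ consecutive values, with double
exponential tails. We give a short proof of their theorem, with the same
hypotheses and constants. It rests on an observation valid on every connected
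graph: the probability that no vertex of a given set $X$ has a neighbor exactly
$M$ above it is at most $(1-\frac{1}{2M+1})^{|X|}$. This lets us replace the
one-to-many transformation of the original proof by the translation
$f\mapsto f-\one_A$.
\end{abstract}

\section{Introduction}

This note concerns uniformly random integer-valued functions on a finite graph
whose values at adjacent vertices differ by at most $M$ (\emph{$M$-Lipschitz
functions}) or by exactly one (\emph{homomorphisms}). Random homomorphisms are
known to fluctuate very little on wired trees~\cite{BHM}, on the
hypercube~\cite{Gal,Kahn} and on high-dimensional tori~\cite{Pel}. Peled,
Samotij and Yehudayoff~\cite{PSY} established this behavior for both models on
sufficiently good expanders.

Their work has since been taken in several directions. Butler, Krishnan, Ray and
Spinka~\cite{BKRS} adapted its argument to infinite graphs with a large Cheeger
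constant. Krueger, Li and Park~\cite{KLP} combined graph containers with entropy
to treat weaker expanders and larger $M$, with a somewhat different tail bound.
Dong and Park~\cite{DP} treated homomorphisms on weak spectral expanders, using
containers and a merging operation. Our aim is to simplify the proof of the main
theorem of~\cite{PSY}. The argument below is self-contained and uses only
elementary counting.

\subsection{$M$-Lipschitz functions}

All graphs are finite and simple, with at least two vertices, and logarithms are
natural. We write $B(v,t)$ for the set of vertices within distance $t$ of $v$,
and $e(S,T)$ for the number of adjacent pairs in $S\times T$.

\begin{defn}[$M$-Lipschitz functions]
Let $M$ be a positive integer. A function $f\colon V(G)\to\Z$ is
\emph{$M$-Lipschitz} if $|f(x)-f(y)|\le M$ whenever $x$ and $y$ are adjacent.
Those which vanish at a given vertex $v_0$ form the set $\Lip_{v_0}(G;M)$.
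\end{defn}

\begin{defn}[Expanders]
A \emph{$\lambda$-expander} is a $d$-regular graph on $n$ vertices in which all
vertex sets $S,T$ satisfy
\begin{equation}\label{eq:mixing}
  \Big|e(S,T)-\frac dn|S||T|\Big|\le\lambda\sqrt{|S||T|}.
\end{equation}
It is \emph{$M$-good} if $\lambda\le\frac{d}{32(M+1)\log(9Md^2)}$.
\end{defn}

\begin{defn}[Phase]
A \emph{phase} of a function $f$ on a $\lambda$-expander is an interval
$\{k,\dots,k+M\}$ that contains $f(w)$ for all but at most $2\lambda n/d$
vertices $w$.
\end{defn}

Every $M$-Lipschitz function on an $M$-good expander has a phase; we recall why
in Section~\ref{sec:expanders}. Here is the theorem we prove.

\begin{thm}[{\cite[Theorem~1.2]{PSY}}]\label{thm:main}
Suppose that $G$ is a connected $M$-good expander, that $v_0,v\in V(G)$ and that
$t\ge1$ is an integer. If $f$ is uniformly distributed on $\Lip_{v_0}(G;M)$, then
\[
  \P\big(\dist(f(v),I)>(t-1)M\text{ for some phase $I$ of $f$}\big)
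  \le\exp\left(-\frac{|B(v,t)|}{5(M+1)}\right).
\]
\end{thm}

The statement in~\cite{PSY} refers to one selected phase of each nonzero $f$, and
the zero function never belongs to the event considered there. That event is
therefore contained in ours.

\subsection{Homomorphisms}

The same proof gives the companion theorem for homomorphisms. Let $G$ be
$d$-regular and bipartite, where $d\ge2$, with color classes $V_0,V_1$ of size
$n$. It is a \emph{good bi-expander} if \eqref{eq:mixing} holds for all
$S\subseteq V_0$ and $T\subseteq V_1$, with $\lambda\le d/(300\log d)$. Let
$\Hom_{v_0}(G)$ be the set of homomorphisms vanishing at $v_0$. In this setting a
\emph{phase} of $f$ is an integer $k$ such that, in one of the two color classes,
at most $2\lambda n/d$ vertices have a value other than $k$.

\begin{thm}[{\cite[Theorem~1.5]{PSY}}]\label{thm:hom}
Suppose that $G$ is a connected good bi-expander, that $v_0,v\in V(G)$ and that
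$t\ge1$ is an integer. If $f$ is uniformly distributed on $\Hom_{v_0}(G)$, then
\[
  \P\big(|f(v)-k|>t\text{ for some phase $k$ of $f$}\big)
  \le\exp\left(-\frac{|B(v,t)|}{3}\right).
\]
\end{thm}

\subsection{Proof idea}

We keep the Peierls-type outline of~\cite{PSY}. If $f(v)$ is too large, then $v$
lies in a cluster $A$ of vertices above the phase, where vertices at distance at
most two count as connected. One shows that each given $A$ occurs with
probability exponentially small in the size of its outer boundary $\partial A$,
and then uses expansion to sum over $A$.

The work lies in the first of these two steps. In~\cite[Sections~3.1--3.2]{PSY},
the function is flattened on $A$ and given new values on $\partial A$, from ranges
that depend on $f$. The functions must then be classified by these ranges, the
images of different classes shown to be disjoint, and the erased values and the
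phase reconstructed. The resulting bound is
$M(2|A|+1)(2M+1)^{|A|}(\frac{M}{M+1})^{|\partial A|}$.

We do none of this. Call a vertex \emph{slack} if no neighbor is exactly $M$ above
it. Given all other values, a vertex has at most $2M+1$ possible heights, and at
the lowest of them it is not slack. Moving it there cannot spoil the slackness of
any other vertex. Hence each vertex that is required to be slack costs a factor of
$\frac{2M}{2M+1}$. Now subtract $1$ from $f$ on the cluster $A$. This is injective
and makes all of $\partial A$ slack, so $A$ occurs with probability at most
$(\frac{2M}{2M+1})^{|\partial A|}$. The base is larger than that of~\cite{PSY},
but there is no prefactor, and the bound suffices for the original constants.

Lowering a cluster by one is a standard move for surfaces with an energy
penalty, such as the discrete Gaussian model (see, e.g.,~\cite{CL}), where it
increases the weight of a configuration. Under a uniform measure no weight is
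gained, and the estimate on slack vertices supplies the gain instead. To our
knowledge, this estimate for $M$-Lipschitz functions and its use here are new. For
homomorphisms, our argument amounts to a rephrasing of the one
in~\cite[Section~5]{PSY}, which lowers the cluster by two and flips its boundary
vertices. The preliminary facts below also appear in~\cite{PSY}, up to the form of
the expansion bound.

\subsection{Readers' guide}

Section~\ref{sec:prel} proves the standard facts about graphs that we need.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:lip} and
Theorem~\ref{thm:hom} in Section~\ref{sec:hom}. Section~\ref{sec:sum} comments on
the scope of the method.

\section{Preliminaries}\label{sec:prel}

For a vertex set $A$, let $\one_A$ be its indicator function, let $N(A)$ be the
set of vertices with a neighbor in $A$, and let $\partial A=N(A)\setminus A$.
Joining all pairs of distinct vertices at distance at most two in $G$ gives a
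graph denoted $G^{\le2}$.

\subsection{Counting connected sets}

\begin{lemma}\label{lem:count}
If $G$ is $d$-regular, then each vertex $v$ lies in at most $d^{4a}$ sets of size
$a$ that are connected in $G^{\le2}$.
\end{lemma}

\begin{proof}
Going around a spanning tree shows that such a set is the vertex set of a walk of
length $2(a-1)$ from $v$ in $G^{\le2}$. Each step has at most $d^2$ choices.
\end{proof}

\subsection{Expanders}\label{sec:expanders}

\begin{prop}\label{prop:exp}
The following hold in a $\lambda$-expander.
\begin{enumerate}[(i)]
\item If $e(S,T)=0$ and $|S|>\lambda n/d$, then $|T|\le\lambda n/d$.
\item If $|A|\le2\lambda n/d$, then $d|A|\le3\lambda|N(A)|$.
\end{enumerate}
\end{prop}

\begin{proof}
In (i), inequality \eqref{eq:mixing} gives $|S||T|\le(\lambda n/d)^2$. In (ii), we
have $|A|\le|N(A)|$ by regularity, so
\[
  d|A|=e(A,N(A))\le\frac dn|A||N(A)|+\lambda\sqrt{|A||N(A)|}\le3\lambda|N(A)|.
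  \qedhere
\]
\end{proof}

Part (i) explains why phases exist when $\lambda<d$. Given an $M$-Lipschitz $f$,
take the least $k$ with $|\{f\le k\}|>\lambda n/d$. Then $\{f<k\}$ and $\{f>k+M\}$
each have at most $\lambda n/d$ elements, the former by minimality and the latter
because it sends no edge to $\{f\le k\}$.

\section{Lipschitz functions}\label{sec:lip}

From now on we identify functions that differ by a constant. Every class has
exactly one member vanishing at $v_0$, so $\P$ is the uniform measure on the
finite set of classes of $M$-Lipschitz functions. All events and maps below,
including the event in Theorem~\ref{thm:main}, are well defined on classes.

\subsection{Slack vertices and peaks}

In this subsection $G$ is any connected graph. A vertex $x$ is \emph{slack} for
$f$ if $f(y)<f(x)+M$ for every neighbor $y$ of $x$.

\begin{lemma}\label{lem:slack}
For every $X\subseteq V(G)$,
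\[
  \P(\text{all vertices of $X$ are slack})\le\left(\frac{2M}{2M+1}\right)^{|X|}.
\]
\end{lemma}

\begin{proof}
Let $x\notin X$. Among the functions for which all vertices of $X$ are slack, let
$P$ consist of those for which $x$ is slack too, and $Q$ of the rest. By induction
on $|X|$, it suffices to show that $|P|\le\frac{2M}{2M+1}(|P|+|Q|)$, that is,
$|P|\le2M|Q|$.

Given $f\in P$, form $g$ by lowering the value at $x$ to
$\max_{y\in N(x)}f(y)-M$. Then $g$ is $M$-Lipschitz, since
$f(y)-M\le g(x)<f(x)\le f(y)+M$ for every neighbor $y$ of $x$. The vertex $x$ is
not slack for $g$. The vertices of $X$ are still slack, as they kept their values
and no value went up. Thus $g\in Q$, and $f$ is determined by $g$ and the number
$f(x)-g(x)\in\{1,\dots,2M\}$.
\end{proof}

Call a vertex set $A$ a \emph{peak} of $f$ if $f(u)>f(y)$ whenever $u\in A$ and
$y\notin A$ are at distance at most two.

\begin{lemma}\label{lem:peak}
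For every $A\subseteq V(G)$,
\[
  \P(\text{$A$ is a peak})\le\left(\frac{2M}{2M+1}\right)^{|\partial A|}
  \le\exp\left(-\frac{|\partial A|}{2M+1}\right).
\]
\end{lemma}

\begin{proof}
Suppose that $A$ is a peak of $f$ and put $g=f-\one_A$. Along an edge leaving $A$,
the function $f$ drops by one of $1,\dots,M$, so $g$ drops by one of
$0,\dots,M-1$. The differences along all other edges are unchanged, so $g$ is
$M$-Lipschitz.

Let $x\in\partial A$, choose a neighbor $u\in A$ of $x$, and let $y$ be any
neighbor of $x$. If $y\in A$, then $g(y)<f(y)\le f(x)+M$. If $y\notin A$, then
$g(y)=f(y)<f(u)\le f(x)+M$ because $A$ is a peak. As $f(x)=g(x)$, the vertex $x$
is slack for $g$. Since $f\mapsto f-\one_A$ is injective, the claim follows from
Lemma~\ref{lem:slack} with $X=\partial A$.
\end{proof}

\subsection{Summing over peaks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be the event in the theorem, and let $\Omega^+$ be the event that
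$f(v)>k+tM$ for some phase $\{k,\dots,k+M\}$ of $f$. The symmetry $f\mapsto-f$
gives $\P(\Omega)\le2\P(\Omega^+)$.

For $f\in\Omega^+$ and such a $k$, the set $\{f>k+M\}$ contains $B(v,t-1)$ and has
at most $2\lambda n/d$ elements. Consider the component of $v$ in the subgraph of
$G^{\le2}$ induced by this set. It is a peak of $f$, since every vertex outside it
and within distance two of it has value at most $k+M$. It also belongs to the
family
\[
  \cA=\big\{A\colon\ \text{$A$ is connected in $G^{\le2}$},\ \
  B(v,t-1)\subseteq A,\ \ |A|\le2\lambda n/d\big\}.
\]

Fix $A\in\cA$ and write $a=|A|$ and $b=|A\cup\partial A|$. The set
$A\cup\partial A$ contains both $B(v,t)$ and $N(A)$. As $G$ is $M$-good,
Proposition~\ref{prop:exp}(ii) now gives
\[
  b\ge|B(v,t)|\qquad\text{and}\qquad b\ge10(M+1)\log(9d^2)\,a.
\]
In particular $|\partial A|=b-a\ge4b/5$, and therefore
\[
  \frac{|\partial A|}{2M+1}\ge\frac{b}{5(M+1)}+\frac{b}{5(M+1)}
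  \ge\frac{|B(v,t)|}{5(M+1)}+2a\log(9d^2).
\]
By Lemmas~\ref{lem:peak} and~\ref{lem:count},
\[
  \P(\Omega)\le2\sum_{A\in\cA}\P(\text{$A$ is a peak})
  \le2\exp\left(-\frac{|B(v,t)|}{5(M+1)}\right)\sum_{a\ge1}\frac{d^{4a}}{(9d^2)^{2a}}.
\]
The last sum equals $1/80$, which proves the theorem.
\end{proof}

The double exponential decay can be read off at once. If $\Omega$ is not empty,
then $|B(v,t-1)|\le2\lambda n/d$, and $t$ applications of
Proposition~\ref{prop:exp}(ii) give $|B(v,t)|\ge(10(M+1))^t$. Hence
$\P(\Omega)\le\exp(-2\cdot20^{t-1})$ in all cases. Taking
$t=1+\lceil\log_{20}(2\log n)\rceil$ and summing over $v$, we find that
$\max f-\min f\le(2t-1)M=O(M\log\log n)$ with probability at least $1-n^{-3}$.

\section{Homomorphisms}\label{sec:hom}

Let $\P$ now be uniform on homomorphisms modulo constants, and define slack
vertices with $M=1$. All neighbors of a slack vertex $x$ have value $f(x)-1$. The
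map in the proof of Lemma~\ref{lem:slack} therefore lowers $x$ by exactly $2$ and
yields a homomorphism. It is injective, so $|P|\le|Q|$ and the bound of that lemma
becomes $2^{-|X|}$. In the proof of Lemma~\ref{lem:peak}, take
$g=f-2\cdot\one_A$. Along each edge leaving $A$, a drop of one becomes a rise of
one, so $g$ is a homomorphism. The verification that $\partial A$ is slack is
unchanged. Thus
\begin{equation}\label{eq:hompeak}
  \P(\text{$A$ is a peak})\le2^{-|\partial A|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
The proof of Proposition~\ref{prop:exp} applies to bi-expanders, provided that $S$
and $T$ lie in opposite color classes and that $A$ lies in a single class.

Suppose that $f(v)>k+t$, where $f=k$ at all but at most $2\lambda n/d$ vertices of
$V_i$. The set $\{f>k+1\}$ contains $B(v,t-1)$ and has at most $2\lambda n/d$
vertices in each class. For $V_i$ this is clear. For $V_{1-i}$ it follows from
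Proposition~\ref{prop:exp}(i) with $S=V_i\cap\{f=k\}$, since $\lambda<d/3$. Taking
the component of $v$ as before, we obtain a peak $A\supseteq B(v,t-1)$ that is
connected in $G^{\le2}$ and has at most $2\lambda n/d$ vertices in each class.

For any set $A$ of this form, put $a=|A|$ and $b=|A\cup\partial A|\ge|B(v,t)|$.
Applying Proposition~\ref{prop:exp}(ii) to $A\cap V_0$ and $A\cap V_1$, whose
neighborhoods are disjoint, gives $b\ge100a\log d$. Hence $|\partial A|\ge4b/5$
and
\[
  2^{-|\partial A|}\le e^{-b/2}=e^{-b/3}e^{-b/6}\le e^{-|B(v,t)|/3}\,d^{-16a}.
\]
By symmetry, \eqref{eq:hompeak} and Lemma~\ref{lem:count}, the probability in the
theorem is at most
$2e^{-|B(v,t)|/3}\sum_{a\ge1}d^{-12a}\le e^{-|B(v,t)|/3}$.
\end{proof}

\section{Summary and future work}\label{sec:sum}

The probabilistic content of Theorem~\ref{thm:main} lies in
Lemmas~\ref{lem:slack} and~\ref{lem:peak}, which involve neither expansion nor
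phases. In this generality Lemma~\ref{lem:slack} is sharp: equality holds when $X$
is the set of leaves of a star with at least two edges.

The sum over peaks gains about $1/(2M)$ in the exponent for each vertex of
$\partial A$ and loses order $\log d$ for each vertex of $A$. Like the original
proof, it therefore needs vertex expansion of order $M\log d$. In particular, it
does not answer the question of~\cite{PSY} about arbitrarily large $M$ and
real-valued Lipschitz functions. It would be interesting to find a version of
Lemma~\ref{lem:peak} in which a cluster is lowered by an amount proportional to
$M$.

\begin{thebibliography}{9}

\bibitem{BHM}
I.~Benjamini, O.~H\"aggstr\"om, and E.~Mossel, \emph{On random graph homomorphisms
into $\mathbb Z$}, J. Combin. Theory Ser. B \textbf{78} (2000), 86--114.

\bibitem{BKRS}
N.~Butler, K.~Krishnan, G.~Ray, and Y.~Spinka, \emph{On the local convergence of
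integer-valued Lipschitz functions on regular trees}, arXiv:2410.05542, 2024.

\bibitem{CL}
J.~Chen and E.~Lubetzky, \emph{The limit shape and emergence of the Discrete
Gaussian level lines}, arXiv:2606.06612, 2026.

\bibitem{DP}
D.~Dong and J.~Park, \emph{Range of random $\mathbb Z$-homomorphisms on weak
expanders}, arXiv:2604.03119, 2026.

\bibitem{Gal}
D.~Galvin, \emph{On homomorphisms from the Hamming cube to $\mathbb Z$}, Israel J.
Math. \textbf{138} (2003), 189--213.

\bibitem{Kahn}
J.~Kahn, \emph{Range of cube-indexed random walk}, Israel J. Math. \textbf{124}
(2001), 189--201.

\bibitem{KLP}
R.~A. Krueger, L.~Li, and J.~Park, \emph{Lipschitz functions on weak expanders},
arXiv:2408.14702, 2024.

\bibitem{Pel}
R.~Peled, \emph{High-dimensional Lipschitz functions are typically flat}, Ann.
Probab. \textbf{45} (2017), 1351--1447.

\bibitem{PSY}
R.~Peled, W.~Samotij, and A.~Yehudayoff, \emph{Lipschitz functions on expanders are
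typically flat}, Combin. Probab. Comput. \textbf{22} (2013), 566--591. Numbering
follows arXiv:1203.3930.

\end{thebibliography}

\end{document}
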